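# Rational models for the little disks operads with the symmetries of a flag

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Willwacher determined the real homotopy type of the action of $SO(n)$ on the little $n$-disks operad $D_n$. We determine, over $\mathbb Q$, the action of $O(m)\times O(n-m)$ on the inclusion $D_m\to D_n$ for all $n>m\ge1$, and likewise for all chains of inclusions. We deduce that the inclusion $D_V\to D_{V\oplus N}$ attached to two oriented vector bundles is rationally trivial exactly when one characteristic class of $N$ vanishes. We also prove that the little disks contractad is formal in every dimension, answering a question of Khoroshkin and Lyskov.

## 1. Introduction

### 1.1. Previous results

- Khoroshkin and Willwacher [KW, Theorems 1.1 and 1.6] give a real model for the $SO(n)$-action on $D_n$, in positive arities. It is Kontsevich's graph cooperad over $H^*(BSO(n))$, twisted by an explicit Maurer–Cartan element $m_n$.
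- Boavida de Brito, Cirici and Horel [BCH] obtain rational models for the $SO(n)$- and $O(n)$-actions, $n\ge3$, in the form of an equivariant formality theorem. They also treat $D_m\to D_n$ for $m\ge3$ and $n-m\ge2$. There the group is $O(m)$ or $SO(m)$, and it **acts trivially on the normal directions**.
- Without a group, $D_m\to D_n$ is formal for $n-m\ge2$ and is not formal for $n-m=1$ [LV, TW, FW].
- Khoroshkin and Lyskov [KL] study the little disks contractad, in which only disks joined by an edge of a given graph must be disjoint. They prove formality for $n\le2$, and for chordal graphs in all dimensions. They leave the general case $n>2$ open.

An immersion with normal bundle $N$ gives a family of inclusions $D_{TM}\to D_{TM\oplus N}$, with structure group $O(m)\times O(n-m)$. The results above do not describe the action of the second factor. We describe it here.

### 1.2. Notation

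Cohomology and commutative dg algebras (cdgas) are over $\mathbb Q$, and $\Omega(X)$ denotes Sullivan's forms. An *equivalence* $\simeq$ of diagrams of cdgas is a zigzag of natural quasi-isomorphisms.

As in [KW], we regard an operad as a diagram over its algebraic theory $\mathcal T$. Our operads include arity zero, with $P(\emptyset)=*$. An object of $\mathcal T$ is a finite family $\tau=(I_v)$ of finite sets. A morphism $f:\tau\to\sigma=(I_w)$ is a map $\prod_vP(I_v)\to\prod_wP(I_w)$ natural in the operad $P$. It is given by one rooted tree for each $w$. The vertices are labelled by members of $\tau$, some leaves are capped, and the other leaves are labelled by $I_w$.

The elements of $\coprod I_v$ are the *inputs* of $\tau$. A *pair* is a set of two inputs in the same $I_v$. For a pair $\{x,y\}$ of $\sigma$, the paths from $x$ and $y$ to the root first meet at a vertex, which they enter through inputs $i$ and $j$. Put $f^*(x,y)=(i,j)$. This rule respects composition.

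Let $\mathcal C$ be the category of all $(\tau,A)$, where $A$ is a set of pairs of $\tau$. A morphism $(\tau,A)\to(\sigma,A')$ is a morphism $f$ of $\mathcal T$ with $f^*A'\subset A$. We embed $\mathcal T$ in $\mathcal C$ by letting $A$ consist of all pairs. Write $\mathbf 2\in\mathcal T$ for a single two-element set.

For a normed space $V$, put
$$D_V(\tau,A)=\big\{(c_i,\rho_i)_{i\text{ an input}}:\ c_i\in V,\ \rho_i>0,\ |c_i|+\rho_i\le1,\ \ |c_i-c_j|>\rho_i+\rho_j\text{ for }\{i,j\}\in A\big\}.$$
Composition of the maps $z\mapsto c_i+\rho_iz$ makes $D_V$ a functor on $\mathcal C$. Its restriction to $\mathcal T$ is the little disks operad.

Suppose a compact Lie group $\tilde G$ with identity component $G$ acts on $X$. We put $X_{hG}=(E\times X)/G$, where $E$ is a contractible $\tilde G$-space on which $G$ acts principally. The group $\tilde G/G$ acts on $X_{hG}$. Two choices of $E$ are compared through their product.

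**The small model.** Let $V$ be an oriented Euclidean space of dimension $n\ge1$, and put $R_V=H^*(BSO(V))$. Let $\chi(V)$ be the Euler class $e(V)$ if $n$ is even, and the top Pontryagin class $p(V)\in R_V^{2n-2}$ if $n$ is odd. For $n=1$ we have $p(V)=1$.

Let $\mathsf M_V(\tau)$ be the graded commutative $R_V$-algebra with a generator $\omega_{ij}=(-1)^n\omega_{ji}$ of degree $n-1$ for each pair, and with
$$\begin{array}{lll}
n\text{ even}:& d\omega_{ij}=e(V),&\omega_{ij}\omega_{jh}+\omega_{jh}\omega_{hi}+\omega_{hi}\omega_{ij}=0;\\[2pt]
n\text{ odd}:& d\omega_{ij}=0,\quad \omega_{ij}^2=p(V),&\omega_{ij}\omega_{jh}+\omega_{jh}\omega_{hi}+\omega_{hi}\omega_{ij}=-p(V).
\end{array}$$
Let $\mathsf M_V(\tau,A)$ be the $R_V$-subalgebra generated by the pairs in $A$. Morphisms act by $\omega_{xy}\mapsto\omega_{f^*(x,y)}$. A reflection of $V$ acts on $R_V$ as usual and negates the $\omega_{ij}$.

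**The join.** Let $Y_1,\dots,Y_k$ be functors from $\mathcal C^{op}$ to cdgas. For nonempty $S\subset\{1,\dots,k\}$, let $\Delta^S$ be the simplex with vertex set $S$. A face $F$ of the polytope $(\Delta^S)^A$ is a family of nonempty sets $F_\gamma\subset S$, $\gamma\in A$. Put
$$A_a(F)=\{\gamma\in A:a\in F_\gamma\},\qquad Y_F=\bigotimes_{a=1}^kY_a(\tau,A_a(F)).$$
An inclusion $F\subset F'$ gives a map $Y_F\to Y_{F'}$. Writing $\Omega_{\rm poly}$ for polynomial forms, define
$$J_S(Y_1,\dots,Y_k)(\tau,A)=\operatorname{Tot}_FY_F:=\Big\{(\alpha_F)\in\prod_F\Omega_{\rm poly}(F)\otimes Y_F:\ \alpha_F\mapsto\alpha_{F'}|_F\text{ for }F\subset F'\Big\}.$$
A morphism $f$ acts on the $Y_a$, and on forms by pullback along $(t_\gamma)\mapsto(t_{f^*\gamma})$. For $S'\subset S$, restriction to a face gives a map $J_S\to J_{S'}$.

### 1.3. Results

Let $V_1,\dots,V_k$ be nonzero oriented Euclidean spaces. Put
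$$G=\prod_aSO(V_a),\qquad R=H^*(BG),\qquad V_S=\bigoplus_{a\in S}V_a.$$
The equivalences in Theorems A and B are natural on $\mathcal C$ and induce the identity on $R$. They commute with the reflections of all the $V_a$, so they describe the action of the full group $\prod O(V_a)$.

**Theorem A.** *Suppose $V_2,\dots,V_k$ have even dimension, and put $W_a=V_1\oplus\dots\oplus V_a$. The chain*
$$\Omega((D_{W_k})_{hG})\to\dots\to\Omega((D_{W_1})_{hG})$$
*is equivalent to the chain*
$$R\otimes_{R_{W_k}}\mathsf M_{W_k}\to\dots\to R\otimes_{R_{W_1}}\mathsf M_{W_1},$$
*in which the map from the $a$-th term to the $(a-1)$-st is $\omega_{ij}\mapsto e(V_a)\,\omega_{ij}$.*

**Theorem B.** *For arbitrary dimensions there is an equivalence, natural in $S$,*
$$\Omega((D_{V_S})_{hG})\simeq J_S(\mathsf M_{V_1},\dots,\mathsf M_{V_k}).$$
*On $\mathcal T$, the right sides are strict dg Hopf cooperads over $R$, with strict maps between them.*

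Now let $V$ and $N$ be oriented Euclidean vector bundles of positive rank over a connected CW complex $B$. Forms on the total spaces of the fibrewise operad give a diagram $\Omega(D_V)$ of $\Omega(B)$-algebras on $\mathcal T$. We call $D_V\to D_{V\oplus N}$ *rationally trivial* if $\Omega(D_{V\oplus N})\to\Omega(D_V)$ factors through the constant diagram $\Omega(B)$ in the homotopy category of such diagrams. The constant diagram is the model of the commutative operad.

**Theorem C.** *The inclusion $D_V\to D_{V\oplus N}$ is rationally trivial if and only if $\chi(N)=0$ in $H^*(B;\mathbb Q)$.*

For $B$ a point, this is the known distinction between codimension one and higher codimension. Theorem C shows that the codimension-one obstruction persists in every odd codimension, as the top Pontryagin class of $N$.

It also shows that the parity hypothesis in Theorem A is necessary. If $\dim N$ is odd, a strict $R$-linear map $R\otimes\mathsf M_{V\oplus N}\to R\otimes\mathsf M_V$ must kill the generators, by degree or by symmetry. So it cannot model the inclusion over $BG$.

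**Corollary D.**

1. *The Khoroshkin–Willwacher cooperad $(\mathsf{Graphs}_n\otimes H^*(BSO(n)))^{m_n}$ is a model of $(D_n)_{hSO(n)}$ over $\mathbb Q$, for $n\ge3$.*
2. *For every $n\ge1$, the diagram $\Omega(D_{\mathbb R^n})$ on $\mathcal C$ is formal. In particular, the little $n$-disks contractad is formal over $\mathbb Q$: its forms and its cohomology are equivalent as homotopy Hopf cocontractads.*

The case $k=1$ of Theorem A, restricted to $\mathcal T$, is the setting of [KW] and of the absolute theorem of [BCH]. The new results are Theorems A and B for $k\ge2$, Theorem C, and the extension to all graphs.

### 1.4. Ideas and facts used

The decomposition into planes, followed by a weight argument on a maximal torus, is the strategy of [BH, BCH]. Those papers obtain weights from the Grothendieck–Teichmüller group. We use logarithmic forms and a regularized limit, an idea found in [Va, DPP, KL]. Covering a product by separating coordinates is in the spirit of [Be]. The invariant in §6 is a fibrewise version of the tripod class of [TW]. We compute it by restricting to torus fixed points, following an idea of [KW].

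We use the following classical facts.

- **(F1)** [Co] For $n\ge2$, the algebra $H^*(D_V(\tau))$ is $\mathbb Q\otimes_{R_V}\mathsf M_V(\tau)$, naturally in $\tau$. Its dimension is $\prod|I_v|!$, and this dimension count also holds for $n=1$.
- **(F2)** [Br] On a complex hyperplane complement, the algebra generated by the forms $d\log\ell$, for the defining linear forms $\ell$, maps isomorphically to complex cohomology.
- **(F3)** [Hs, Ch. III] For compact connected $G$ with maximal torus $T$, the ring $H^*_G(X)$ is the ring of Weyl invariants in $H_T^*(X)$. For a $T$-manifold with finitely many orbit types, the kernel of $H_T^*(X)\to H_T^*(X^T)$ is torsion.
- **(F4)** [BG, NA] The Thom–Whitney totalization $\mathrm{TW}(Y^\bullet)=\int_j\Omega_{\rm poly}(\Delta^j)\otimes Y^j$ is quasi-isomorphic, by integration, to the normalized total complex. Applied to forms on the bar construction of an action, it models the Borel construction.

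We also use the projective model structure on diagrams of cdgas, the de Rham comparison, and the Eilenberg–Moore theorem [FHT, §§11, 15].

## 2. Three lemmas

Taking centres is a homotopy equivalence from $D_V(\tau,A)$ to
$$\{(c_i):c_i\ne c_j\text{ for }\{i,j\}\in A\}.$$
Indeed, the image consists of the configurations in the open unit ball. The radii can be deformed to a small continuous function of the centres, because decreasing radii preserves all the conditions.

**Lemma 1.** *The algebra $H^*(D_V(\tau,A))$ is generated by pullbacks from $D_V(\mathbf 2)$ along the pairs in $A$. It injects into $H^*(D_V(\tau))$.*

*Proof.* More generally, take finitely many nonzero, pairwise nonproportional linear forms on a real vector space $E$. Let $X\subset V\otimes E$ be the set where none of them vanishes. Each form $\ell$ gives a map from $X$ to the unit sphere $\mathbb S(V)$. Let $\omega_\ell$ be the pullback of a class generating its reduced cohomology.

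Omitting $\ell$ gives a space $X'$, and $X''=X'\cap\{\ell=0\}$ is a space of the same kind with fewer forms. Consider the Gysin sequence
$$H^*(X')\to H^*(X)\to H^{*-n+1}(X'').$$
By induction the classes $\omega$ generate $H^*(X')$ and $H^*(X'')$, so $H^*(X')\to H^*(X'')$ is onto. The residue of $\omega_\ell\beta$ is a nonzero multiple of $\beta|_{X''}$. Hence the sequence is short exact, and both assertions follow. ∎

The next two lemmas are forms of the weight arguments of Deligne and Sullivan [Su].

**Lemma 2.** *Let a diagram of cdgas have a natural multiplicative grading $Y=\bigoplus_{w\ge0}Y_w$ by subcomplexes. Suppose that, for some integer $s\ge1$, each $H^*(Y_w)$ is concentrated in degree $sw$. Then $Y$ is formal.*

*Proof.* Use $Y\leftarrow\bigoplus_w\tau_{\le sw}Y_w\to H^*(Y)$, where $\tau_{\le}$ is the canonical truncation. ∎

**Lemma 3.** *Let a finite group act on a diagram $Y$ of cdgas. If $Y_{\mathbb C}=Y\otimes\mathbb C$ is formal, ignoring the action, then $Y$ is equivariantly formal over $\mathbb Q$.*

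*Proof.* Replace $Y$ by a cofibrant equivariant diagram. It stays cofibrant after forgetting the action, since coinduction preserves trivial fibrations. So there is a quasi-isomorphism $\varphi:Y_{\mathbb C}\to H^*(Y_{\mathbb C})$ inducing the identity. It is surjective.

Let $\varepsilon$ have degree $0$ and square $0$. Lift the cdga map $y\mapsto y+\varepsilon\deg(y)\varphi(y)$ along the trivial fibration
$$Y_{\mathbb C}\oplus\varepsilon Y_{\mathbb C}\longrightarrow Y_{\mathbb C}\oplus\varepsilon H^*(Y_{\mathbb C}).$$
This gives a natural derivation of $Y_{\mathbb C}$ that commutes with $d$ and acts on $H^i$ by $i$. Restrict it to $Y$, apply a $\mathbb Q$-linear retraction $\mathbb C\to\mathbb Q$, and average over the group. We obtain an equivariant derivation $\nabla$ of $Y$ with the same properties.

For $w\ge0$, let $Y_w=\mathbb Q[t,dt]\otimes Y$ with differential $d_Y+dt\,(\partial_t+\nabla-w)$. Then $\bigoplus_wY_w$ is a diagram of cdgas, which maps to $Y$ by $t=dt=0$. On $H^i(Y)[t]$, the operator $\partial_t+i-w$ is bijective if $i\ne w$. If $i=w$, it is surjective with kernel $H^i(Y)$. Thus $H^*(Y_w)=H^w(Y)$, the map to $Y$ is a quasi-isomorphism, and Lemma 2 applies. ∎

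## 3. Direct sums and joins

Compatible polynomial forms on the boundary of a simplex extend over the simplex. By taking tensor products, the same holds for products of simplices. Hence the skeletal filtration satisfies
$$\operatorname{gr}\operatorname{Tot}_FY_F=\bigoplus_F\Omega_{\rm poly}(F,\partial F)\otimes Y_F.\tag{1}$$
It follows that integration is a quasi-isomorphism from $\operatorname{Tot}_FY_F$ to the *cellular complex* $\bigoplus_FY_F[-\dim F]$. In particular, $J_S$ preserves equivalences.

**Proposition 4.** *There is an equivalence*
$$\Omega((D_{V_S})_{hG})\simeq J_S\big(\Omega((D_{V_1})_{hSO(V_1)}),\dots,\Omega((D_{V_k})_{hSO(V_k)})\big).$$
*It is natural in $S$, and compatible with reflections of the summands and permutations of equal summands. The same holds without the Borel constructions.*

*Proof.* Let $U_S(\tau,A)\subset\prod_{a=1}^kD_{V_a}(\tau,\emptyset)$ be the open set on which each pair in $A$ has disjoint closed disks in at least one factor $a\in S$. This is a functor of $S$ and $(\tau,A)$.

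Consider the norms $|c|_s=(1-s)|c|+s\max_a|c_a|$ on $V_S$, for $s\in[0,1]$. The total space of the resulting family of little disks diagrams is a diagram containing both ends. The end $s=0$ is $D_{V_S}$. The end $s=1$ maps to $U_S$ by using the same radii in all factors.

All these spaces are equivalent to the configuration space in $V_S$, by taking centres and arguing as in §2. We obtain a natural equivariant zigzag of weak equivalences between $D_{V_S}$ and $U_S$.

The open sets $U_F=\prod_aD_{V_a}(\tau,A_a(F))$ cover $U_S(\tau,A)$. Restriction and the Künneth map give
$$\Omega((U_S)_{hG})\longrightarrow\operatorname{Tot}_F\Omega((U_F)_{hG})\longleftarrow J_S(\dots).$$
The second map is a quasi-isomorphism by (1).

For the first map, pass to the cellular complex and to singular cochains. We have $U_F\cap U_{F'}=U_{F\vee F'}$, where $F\vee F'$ is the smallest face containing both. Hence, for a given singular simplex, the faces $F$ such that $(U_F)_{hG}$ contains it are either none or exactly the faces of one closed face. Taking cellular cohomology first therefore leaves the cochains on simplices subordinate to the cover. These compute $H^*((U_S)_{hG})$. ∎

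## 4. The plane

Let $X_j=(S^1)^j\times D_{\mathbb C}(\tau,A)$ be the bar construction of the rotation action, with circle coordinates $\lambda_1,\dots,\lambda_j$.

**Proposition 5.** *The diagram $\Omega(X_j)\otimes\mathbb C$ is formal, as a diagram in both $[j]$ and $(\tau,A)$.*

*Proof.* The space $X=X_j$ is a torus times a relatively open subset of a convex body. A smooth form on such a set will mean one that extends to a neighbourhood. Since the set is locally convex, the usual de Rham comparison applies. We may therefore use smooth complex forms.

*Step 1: extra coordinates.* For $\{i,h\}\in A$, put $\epsilon_{ih}=\rho_i/(c_i-c_h)$. These functions embed $X$ in
$$Q=(S^1)^j\times\{(c,\rho,\epsilon):\ \rho_i\ge0,\ |c_i|+\rho_i\le1,\ |\epsilon_{ih}|+|\epsilon_{hi}|<1\},$$
where the $\epsilon_{ih}$ are independent complex coordinates. Let $Z=\{c=0,\epsilon=0\}\subset Q$.

We claim that every structure map extends to a smooth map between the spaces $Q$ that preserves $Z$. This is clear for the simplicial maps, since a rotation acts by $(c,\epsilon)\mapsto(\lambda c,\lambda^{-1}\epsilon)$. It is also clear for the coordinates $(c,\rho)$, which compose by $(c,\rho)(c',\rho')=(c+\rho c',\rho\rho')$.

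Now suppose $f^*(x,y)=(i,h)$. Let $r$ be the product of the radii between the meeting vertex and the root. Let $(c'_x,\rho'_x)$ be the composite of the disks between the input $i$ and the leaf $x$, and define $(c'_y,\rho'_y)$ similarly. Then
$$c_x-c_y=r(c_i-c_h)\delta,\qquad \epsilon_{xy}=\frac{\epsilon_{ih}\rho'_x}{\delta},\qquad\text{where }\ \delta=1+\epsilon_{ih}c'_x+\epsilon_{hi}c'_y.\tag{2}$$
On all of $Q$ we have
$$|\epsilon_{ih}|\rho'_x+|\epsilon_{hi}|\rho'_y<1-|\epsilon_{ih}c'_x|-|\epsilon_{hi}c'_y|\le\operatorname{Re}\delta.$$
This proves the claim. It also shows that $\log\delta$ is smooth on $Q$ and vanishes on $Z$.

*Step 2: a subdiagram of forms.* Let $L_0$ be the algebra of forms on $X$ generated by the $d\log\lambda_i$ and the $d\log(c_i-c_h)$, $\{i,h\}\in A$. By (F2), $L_0\cong H^*(X;\mathbb C)$. The radii are independent coordinates, so adjoining their logarithms gives the algebra
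$$L=L_0\otimes\mathbb C[\log\rho_i,\,d\log\rho_i].$$

Call a smooth form on $Q$ *small* if its pullback to $Z$ is zero. Let $I$ be the span of the forms $\beta|_X\wedge\ell$, with $\beta$ small and $\ell\in L$. Then $L+I$ is a cdga with dg ideal $I$.

By Step 1, small forms pull back to small forms. Each $\log\rho_x$ pulls back to a sum of functions $\log\rho_i$. By (2), $d\log(c_x-c_y)$ pulls back to
$$d\log(c_i-c_h)+d\log r+d\log\delta.$$
The simplicial maps preserve $L_0$. Hence $L+I$ is a subdiagram of the smooth forms. So is its ideal $I'$ generated by $I$, the $\log\rho_i$ and the $d\log\rho_i$.

*Step 3: $L\cap I=0$, and $I$ is acyclic.* Put
$$\phi_s(\lambda,c,\rho,\epsilon)=(\lambda,sc,s^2\rho,s\epsilon).$$
For $0<s\le1$ this preserves $X$, $Q$ and $Z$, and $\phi_0(Q)\subset Z$. If $\beta$ is small, then $\phi_s^*\beta/s$ is therefore smooth up to $s=0$. If $\ell\in L$, then $\phi_s^*\ell$ is a polynomial in $\log s$, with coefficients in $L$ and constant term $\ell$.

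Consequently $\phi_s^*\alpha\to0$ pointwise as $s\to0$, for every $\alpha\in I$. A nonzero polynomial in $\log s$ does not tend to zero, so $L\cap I=0$.

Let $\xi$ be the vector field $\partial_s\phi_s|_{s=1}$. Contraction with $\xi$ preserves $L$. It preserves small forms because $\xi$ is tangent to $Z$. Define
$$h\alpha=\int_0^1\phi_s^*(\iota_\xi\alpha)\,\frac{ds}s\qquad(\alpha\in I).$$
For small $\beta$, each integral $\int_0^1(\log s)^q\,\phi_s^*\beta\,ds/s$ is a smooth small form. So $hI\subset I$. Cartan's formula gives $dh+hd=\mathrm{id}$ on $I$.

It follows that $L+I$ includes quasi-isomorphically into the smooth forms, and that $I'$ is acyclic. The quotient $(L+I)/I'\cong L_0$ has zero differential. This proves formality. ∎

**Proposition 6.** *There are equivalences $\Omega((D_{\mathbb C})_{hS^1})\simeq\mathsf M_{\mathbb C}$ and $\Omega(D_{\mathbb C})\simeq H^*(D_{\mathbb C})$, compatible with complex conjugation.*

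*Proof.* By Proposition 5 and Lemma 3, $\Omega(X_\bullet)\simeq H^*(X_\bullet)$ equivariantly. Level $0$ gives the second equivalence. By (F4), it remains to compare $\mathsf M_{\mathbb C}$ with $\mathrm{TW}(H^*(X_\bullet))$.

Put $H=H^*(D_{\mathbb C})$. Then $\mathsf M_{\mathbb C}=H[u]$, with $d\omega_\gamma=u$. Write $X_j=(S^1)^{j+1}\times_{S^1}D_{\mathbb C}$, with vertex maps $[g_0,\dots,g_j;x]\mapsto g_ix$.

Let $\omega_\gamma^{(i)}$ be the pullback of $\omega_\gamma$ along the $i$-th vertex map. Let $\theta_i$ be the pullback of the generator of $H^1(S^1)$ along $g_ig_0^{-1}$. Then
$$\omega_\gamma^{(i)}=\omega_\gamma^{(0)}+\theta_i,\qquad H^*(X_j)=\Lambda[\theta_1,\dots,\theta_j]\otimes H.$$
As in [KW, §6.3], use barycentric coordinates to define
$$\Phi(\omega_\gamma)=\sum_it_i\,\omega^{(i)}_\gamma,\qquad \Phi(u)=\sum_idt_i\,\theta_i.$$
The three-term relation can be written $(\omega_{12}-\omega_{31})(\omega_{23}-\omega_{31})=0$, and $\Phi$ leaves differences unchanged. Thus $\Phi$ is a natural equivariant cdga map to $\mathrm{TW}(H^*(X_\bullet))$. By Lemma 1 it restricts to every $A$.

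The normalized part of $H^*(X_j)$ is $\theta_1\cdots\theta_jH$. For $\alpha\in H$, integration sends $\Phi(u^j\alpha)$ to $\pm\theta_1\cdots\theta_j\alpha$. So $\Phi$ followed by integration is an isomorphism, and $\Phi$ is a quasi-isomorphism.

Finally, rescale $u$ and all the $\omega_\gamma$ by a common nonzero rational number, so that $u$ corresponds to the Euler class. ∎

The components of $D_{\mathbb R}(\tau,A)$ are contractible. So for the line we simply have $\Omega(D_{\mathbb R})\simeq H^0(D_{\mathbb R})$.

## 5. Proofs of Theorems A and B and Corollary D

### 5.1. Passing to a torus

Assume the hypothesis of Theorem A. Decompose each $V_a$ into oriented planes, with one extra line in $V_1$ if its dimension is odd. Let $T\subset G$ be the corresponding maximal torus, and put $R_T=H^*(BT)=\mathbb Q[u_1,\dots,u_l]$.

Let $\mathfrak W$ be the component group of the normalizer of $T$ in $\prod O(V_a)$. It reflects the pieces and permutes the planes within each $V_a$.

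Each member $W$ of the flag is the sum of a $\mathfrak W$-invariant set $S$ of pieces. Put $n=\dim W$. By Propositions 4 and 6,
$$\Omega((D_W)_{hT})\simeq J,$$
where $J$ is the join $J_S$ of copies of $\mathsf M_{\mathbb C}$ and possibly one $H^0(D_{\mathbb R})$. This equivalence is $\mathfrak W$-equivariant and natural along the flag.

We will prove, with the same naturality, that
$$J\simeq R_T\otimes_{R_W}\mathsf M_W.\tag{3}$$
Taking invariants under the Weyl group of $G$ is exact. By (F3), it turns (3) into Theorem A, and the remaining quotient of $\mathfrak W$ acts as the group of reflections.

Grade $J$ by $\mathbb N^l$, giving $u_b$ and the generators $\omega$ of the $b$-th plane the $b$-th unit vector as their weight. Put $\bar J=J/(u_1,\dots,u_l)$. The weight $w$ part of $J$ is
$$J_w=\bigoplus_{v\le w}u^{w-v}\bar J_v.\tag{4}$$
Its differential is that of $\bar J$ plus terms that lower $v$. The nonequivariant parts of Propositions 4 and 6 give $\bar J\simeq\Omega(D_W)$.

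Let $\mathbf 1\in\mathbb N^l$ be the indicator vector of the planes in $S$. We claim that
$$H^*(\bar J)\text{ is spanned by classes of degree }j(n-1)\text{ and weight }j\mathbf 1,\quad j\ge0.\tag{5}$$
By Lemma 1 it suffices to check this at $\mathbf 2$. There each piece contributes $\mathbb Q\oplus\mathbb Q\omega_b$. The cellular complex splits according to the monomials $\prod_{b\in K}\omega_b$, $K\subset S$. The summand for $K$ is spanned by the nonempty faces of $\Delta^S$ containing $K$. It is acyclic unless $K=\emptyset$ or $K=S$. These two cases give the unit and a class of degree $n-1$ and weight $\mathbf 1$. This proves (5).

Let $e$ be the product of the $u_b$ over the planes in $S$.

### 5.2. Odd dimensions

Here $n-1=2|\mathbf 1|$, where $|w|$ is the sum of the coordinates of $w$. By (4) and (5), $H^*(J_w)$ is concentrated in degree $2|w|$. Lemma 2, applied to the total weight, gives $J\simeq H_T^*(D_W)$ with the required naturality. It remains to identify this ring.

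Since $H^*(D_W)$ is even, $H_T^*(D_W)$ is free over $R_T$ with reduction $H^*(D_W)$. By (F3) it embeds in $R_T\otimes H^0(D_{\mathbb R})$.

Let $\omega_{ij}$ be the pullback of the equivariant Euler class of the tangent bundle of $\mathbb S(W)$, along the direction of $c_i-c_j$. For $n=1$, take the sign of $c_i-c_j$. On the fixed set,
$$\omega_{ij}\longmapsto e\cdot\operatorname{sign}(c_i-c_j).$$
We have $e^2=p(W)$. So this formula gives the relations of $\mathsf M_W$, the action of morphisms and of $\mathfrak W$, and the stated maps along the flag.

The Euler number of an even sphere is nonzero. By Lemma 1, the $\omega_{ij}$ therefore generate, and we obtain a surjection
$$R_T\otimes_{R_W}\mathsf M_W(\tau)\to H_T^*(D_W(\tau)).$$
The quadratic parts of the relations are those in (F1), so the source is spanned over $R_T$ by $\prod|I_v|!$ elements. The target is free of that rank. Hence the map is an isomorphism.

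By Lemma 1 and freeness, $H_T^*(D_W(\tau,A))$ is the subalgebra generated by $A$. Since $R_T$ is free over $R_W$, this subalgebra is $R_T\otimes_{R_W}\mathsf M_W(\tau,A)$. This proves (3).

### 5.3. Even dimensions

Here $e=e(W)$. Put $C_j=J_{j\mathbf 1}$. Then $C=\bigoplus_{j\ge0}C_j$ is a sub-cdga of $J$ containing $e$. The maps
$$R_T\otimes_{\mathbb Q[e]}C\to J,\qquad C_j/eC_{j-1}\to\bar J_{j\mathbf 1}\tag{6}$$
are quasi-isomorphisms. Indeed, in weight $w$ the first is the inclusion of the terms $v\le j\mathbf 1$ of (4), where $j=\min_{b\in S}w_b$. Its cokernel, and the kernel of the second map, have finite filtrations with quotients $\bar J_v$ for $v\notin\mathbb N\mathbf 1$. These are acyclic by (5).

For $z\in C_j$, put $q(z)=nj-\deg z$. Then $q$ is additive, $q(e)=0$, and $d$ lowers $q$ by one. By (5) and (6), the cohomology of $C_j/eC_{j-1}$ is concentrated at $q=j$. There it equals $H_j:=H^{j(n-1)}(D_W)$. Put $H=\bigoplus H_j$.

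We now truncate, in the manner of Deligne's décalage. Call $z\in C_j$ *good* if either $q(z)>j$, or $q(z)=j$ and $dz\in eC_{j-1}$. Let $Z_j$ be the space of good elements of the second kind.

Products of good elements are good. The differential of a good element is either good or $e$ times a good element. So the $\mathbb Q[e]$-span $C'$ of the good elements is a sub-cdga. Its part of bidegree $(j,q)$ is
$$C'_{j,q}=\begin{cases}C_{j,q}&q>j,\\ e^{j-q}Z_q&0\le q\le j,\\0&q<0.\end{cases}$$

Define $C'\to H[e]$ to be zero for $q>j$, and $e^iz\mapsto e^i[z]$ for $z\in Z_q$. This is a map of $\mathbb Q[e]$-algebras. It is a chain map for the differential $e\partial$, where $\partial[z]=[dz/e]$ is the connecting homomorphism.

The complex $C'_j/eC'_{j-1}$ is the canonical truncation of $C_j/eC_{j-1}$ to $q\ge j$. Hence both maps in
$$C\longleftarrow C'\longrightarrow(H[e],e\partial)\tag{7}$$
are quasi-isomorphisms modulo $e$. Multiplication by $e$ is injective on all three algebras, so induction on $j$ shows that both maps are quasi-isomorphisms. Since $R_T$ is free over $\mathbb Q[e]$, (6) and (7) give
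$$J\simeq(R_T\otimes H,e\partial).$$

At $\mathbf 2$, the derivation $\partial$ is nonzero, because $e$ vanishes in $H_T^*(\mathbb S(W))$. There is thus a unique $\omega\in H_1(\mathbf 2)$ with $\partial\omega=1$. By (F1) and Lemma 1, its pullbacks identify $(R_T\otimes H,e\partial)$ with $R_T\otimes_{R_W}\mathsf M_W$. The construction is $\mathfrak W$-equivariant, and $d\omega=e$ forces $\omega$ to transform like $e$.

Finally, let $W'\subset W$ be a smaller member of the flag, and put $e''=e(W/W')$. Restriction of joins sends $z\in C_j(W)$ to $(e'')^jr(z)$, for a unique $r(z)\in C_j(W')$. The map $r$ is multiplicative, commutes with $d$, preserves $j$ and $q$, and sends $e(W)$ to $e(W')$.

It therefore preserves good elements and induces a map of the zigzags (7). On $H$ it commutes with $\partial$, so $r(\omega)=\omega$. After tensoring with $R_T$, the maps $x\otimes z\mapsto x(e'')^j\otimes r(z)$ make the whole equivalence natural along the flag. They send $\omega$ to $e''\omega$. This proves (3) and Theorem A. ∎

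### 5.4. Proof of Theorem B

Insert the case $k=1$ of Theorem A into each argument of the join in Proposition 4. This gives the equivalence.

Each $\mathsf M_V(\tau,A)$ is a free $R_V$-module. This is clear in even dimensions. In odd dimensions it equals $H^*_{SO(V)}(D_V(\tau,A))$, which is free because the fibre has even cohomology.

Hence $\mathsf M_V$ takes disjoint unions of families to tensor products over $R_V$. By (1), the join is free over $R$ and takes disjoint unions to tensor products over $R$. On $\mathcal T$, this says that it is a strict Hopf cooperad. ∎

### 5.5. Proof of Corollary D

(1) Let $\mathsf G$ be the twisted graph cooperad over $\mathbb Q$, with the usual convention that its graphs have no loop edges. Recall that the projection $\mathsf{Graphs}_n\to H^*(D_n)$, which kills graphs with internal vertices, is a quasi-isomorphism [LV].

For even $n$, the twist is $-e$ times edge removal. So the same projection, with an edge sent to $-\omega_{ij}$, is a quasi-isomorphism $\mathsf G\to\mathsf M_{\mathbb R^n}$.

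For odd $n$, every graph in $m_n$ has two vertices. So the twisted differential lowers the number of internal vertices by one. Filtering by powers of $p$ shows that the cohomology is concentrated where this number is zero. Hence there is a quasi-isomorphism of Hopf cooperads $\mathsf G\to H^*(\mathsf G)$, and its target is generated by the edges.

By [KW, Theorem 1.6] and §5.2, $H^*(\mathsf G)\otimes\mathbb R\cong\mathsf M_{\mathbb R^n}\otimes\mathbb R$. An edge goes to the antisymmetric class of fibre integral one, which is $\omega_{ij}/2$. So this isomorphism is defined over $\mathbb Q$. In both parities, Theorem A finishes the proof.

(2) The case $n=1$ is clear. For $n\ge2$, apply Lemma 2 to $\bar J$, using the weight of one plane and (5).

A contractad composition inserts the disks of a connected induced subgraph $\Gamma'\subset\Gamma$ into one disk for $\Gamma/\Gamma'$. Every edge of $\Gamma$ either lies in $\Gamma'$ or maps to an edge of $\Gamma/\Gamma'$. So these compositions, together with the units and symmetries, are morphisms of $\mathcal C$, and they satisfy the contractad identities there. Restricting the formal diagram proves the assertion. ∎

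## 6. Proof of Theorem C

Write $\mathcal B=\Omega(B)$. Let $m$ be the rank of $V$ and $n$ the rank of $V\oplus N$. Put $G=SO(m)\times SO(n-m)$ and $R=H^*(BG)$.

### 6.1. Sufficiency

Represent the equivalence of Theorem B by a span whose map to the join is surjective. Since $R$ is a free cdga, we can lift it to the middle term at the empty family. The span then consists of $R$-algebras. By Eilenberg–Moore, the inclusion over $B$ is modelled by the base change of
$$J_{\{1,2\}}(\mathsf M_V,\mathsf M_N)\to J_{\{1\}}(\mathsf M_V,\mathsf M_N)$$
along a map $R\to\mathcal B$ representing the characteristic classes. Here $\mathsf M_V$ and $\mathsf M_N$ denote the models of the fibres.

Suppose $\chi(N)=0$. Then $n-m\ge2$, and $\chi$ is one of the polynomial generators of $R_N$. After a homotopy, $R\to\mathcal B$ factors through $R'=R/(\chi)$. So it suffices to construct the factorization over $R'$.

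Put $R_N'=R_N/(\chi)$. Setting $\omega_{ij}=0$ defines a map from $\mathsf M_N/(\chi)$ to the constant diagram $R'_N$. It is an isomorphism when $A=\emptyset$, so it does not change $J_{\{1\}}$. Over $R'$, the restriction map therefore factors through $J_{\{1,2\}}(\mathsf M_V,R_N')$.

In the cellular complex of this join, the coefficient of $F$ depends only on $A_1(F)$. Filter by the size of that set. The cells with a given $A_1(F)$ form a product of $|A_1(F)|$ half-open intervals. Their cochain complex is acyclic unless $A_1(F)=\emptyset$. Hence the unit $R'\to J_{\{1,2\}}(\mathsf M_V,R_N')$ is a quasi-isomorphism, as required.

### 6.2. Necessity in even codimension

For an oriented bundle $U$, the cone of $\mathcal B\to\Omega(D_U(\mathbf 2))$ is a shift of the Thom complex of $U$. For the constant diagram, this cone is acyclic. The Thom class of $V\oplus N$ restricts to $e(N)$ times the Thom class of $V$. So rational triviality implies $e(N)=0$.

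### 6.3. An invariant in odd codimension

Assume $n-m$ is odd. Let $\psi$ be the character $\operatorname{sgn}^{n-1}$ of $\Sigma_3$.

For each pair $\gamma\subset\{1,2,3\}$, with remaining element $h$, an operad $P$ has projection and composition maps
$$P(\{\gamma,h\})\longleftarrow P(\{\gamma,h\})\times P(\gamma)\longrightarrow P(\{1,2,3\}).\tag{8}$$
A diagram $Y$ of $\mathcal B$-algebras on $\mathcal T$ thus gives a $\Sigma_3$-equivariant cospan
$$\prod_\gamma Z_\gamma\longrightarrow\prod_\gamma Y_\gamma\longleftarrow Y_0.$$
The transposition of $\gamma$ acts trivially on $Z_\gamma$. Replace $Y_0$ functorially by the mapping path algebra, so that the right-hand map is surjective.

For a set $E$ of pairs, let $Y^E$ be the algebra of tuples $(y,(z_\gamma)_{\gamma\in E})$ in which $y\in Y_0$ and $z_\gamma\in Z_\gamma$ agree in $Y_\gamma$. This is a homotopy pullback. Define:

- $K$, the $(-1)^n$-eigenspace of the transposition $(12)$ on $Y^{\{13,23\}}$;
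- $L$, the $\psi$-isotypic part of $Y^{\{12,13,23\}}$.

For $a\in K$ and $\sigma\in\Sigma_3$, put $a_{\sigma1,\sigma2}=\sigma a$. Then $a_{ji}=(-1)^na_{ij}$. Also $a_{13}$ and $a_{23}$ have the same $Z_{12}$-component, since $(12)$ exchanges them. Consider
$$\beta(a,b)=\sum_{\sigma\in\Sigma_3}\psi(\sigma)\,a_{\sigma1,\sigma2}\,b_{\sigma2,\sigma3}\in Y_0.$$
The four terms involving the pair $12$ sum to
$$a_{12}(b_{23}-b_{13})+(a_{31}-a_{32})b_{12},$$
which vanishes in $Y_{12}$. The other two terms come with components in $Z_{12}$. The same holds for the other pairs. Thus $\beta$ lifts to a natural $\mathcal B$-bilinear chain map $K\otimes K\to L$. For even $n$, we also have $\beta(1,b)=\beta(a,1)=0$.

Put
$$(\bar K,\bar L)=\begin{cases}(\operatorname{Cone}(\mathcal B\to K),\ L)&n\text{ even},\\ (K,\ \operatorname{Cone}(\mathcal B\to L))&n\text{ odd}.\end{cases}$$
In both cases $\beta$ induces a pairing on $\bar K$ with values in $\bar L$. For even $n$, it does so through the projection $\bar K\to K/(\mathcal B\cdot 1)$. Define
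$$\Theta(Y)=\operatorname{Cone}\big(\bar K\otimes^{\mathbb L}_{\mathcal B}\bar K\xrightarrow{\ \beta\ }\bar L\big).$$
The functor $\Theta$ preserves quasi-isomorphisms, and it is acyclic on the constant diagram.

**Its value on little disks.** Let $U$ be a Euclidean space. Let $\Sigma_U=\mathbb S(U^3/U)$ be the sphere of triples modulo translations. Let $X_U$ be its real oriented blow-up along the three disjoint spheres $\{c_i=c_j\}\cong\mathbb S(U)$. The directions $g_{ij}$ of $c_i-c_j$ extend to $X_U$.

For $P=D_U$, the spans (8) are naturally and equivariantly equivalent to
$$\mathbb S(U)\longleftarrow\partial_\gamma X_U\longrightarrow X_U,\tag{9}$$
where the left map is the blow-down. To see this for $\gamma=12$, map both spans to the span with the ends of (9) and with middle term
$$\{(z,x)\in\mathbb S(U)\times X_U:\ \langle z,g_{13}(x)\rangle>0,\ \langle z,g_{23}(x)\rangle>0\}.$$
For fixed $z$, the interior of this space consists of two distinct points in an open half-space, up to scale. So all three middle terms are equivalent to $\mathbb S(U)^2$ by $(z,g_{12})$.

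Now let $U$ be an oriented bundle of rank $r$, and take $Y=\Omega(D_U)$. By (9), $Y^{\{12,13,23\}}$ models $\Sigma_U\cong\mathbb S(U\oplus U)$. Similarly $Y^{\{13,23\}}$ models $\{c_1\ne c_2\}\simeq\mathbb S(U)$. The transposition $(12)$ acts on both Thom classes by $(-1)^r$. There are two cases.

- If $r\equiv n\pmod 2$, then $\bar L$ is acyclic and $\bar K$ is the shifted Thom complex of $U$.
- If $r\not\equiv n\pmod 2$, then $\bar K$ is acyclic and $\bar L$ is the shifted Thom complex of $U\oplus U$.

So $H^*\Theta(\Omega(D_U))$ is free over $H^*(B)$ on one class $y_U$, given by these Thom classes. Its degree is $2r-3$ in the first case and $2r-1$ in the second. This includes $r=0$, where the sphere bundles are empty.

If $U=U'\oplus U''$ with $U''$ oriented of even rank, then in both cases
$$y_U\longmapsto\pm e(U'')^2\,y_{U'}.\tag{10}$$

Define $\kappa(V,N)\in H^{2(n-m)-2}(B)$ by
$$y_{V\oplus N}\longmapsto\kappa(V,N)\,y_V.$$
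This class is natural in $B$, and it vanishes if the inclusion is rationally trivial. The next proposition therefore completes the proof of Theorem C.

**Proposition 7.** *The class $\kappa(V,N)$ is a nonzero rational multiple of $p(N)$.*

*Proof.* By naturality and (F3), we may take $B=BT$ for a maximal torus $T\subset G$. Then $V=V'\oplus V''$ and $N=\mathbb R\oplus N''$, where $V'$ is trivial of rank $0$ or $1$, and $V''$ and $N''$ are sums of plane bundles.

Restrict $y_{V\oplus N}$ to $V'$ through $V$, and also through $V'\oplus\mathbb R$. By (10),
$$\kappa(V,N)\,e(V'')^2=\pm e(V'')^2e(N'')^2\,\kappa(V',\mathbb R).$$
The ring $H^*(BT)$ is a domain, $e(V'')\neq 0$, and $e(N'')^2=p(N)$. It remains to show that the number $\kappa(V',\mathbb R)$ is nonzero. We compute it over a point.

*Case $V'=0$.* Here $n$ is odd. For $U=\mathbb R$, the cohomology of $K$ is generated by $a=\operatorname{sign}(c_1-c_2)$, and $\beta(a,a)=-2$. So $y_{\mathbb R}$ is represented, up to a nonzero factor, by $a\otimes a$ together with the element $\pm2$ of the summand $\mathcal B$ of $\bar L$.

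For $U=0$ we have $K=L=0$, and only that summand remains. Hence the restriction of $y_{\mathbb R}$ is nonzero.

*Case $V'=\mathbb R$.* Here $n$ is even. Extend scalars to $\mathbb R$, and use smooth forms on (9) for the inclusion $\mathbb R\subset\mathbb C$. The form $a=d\arg(c_1-c_2)$ generates $H^*(\bar K)$, and
$$\beta(a,a)=2(a_{12}-a_{31})(a_{23}-a_{31})=\pm2\,d\vartheta_1\wedge d\vartheta_3.$$
Here $\vartheta_i$ is the oriented angle of the triangle $c_1c_2c_3$ at $c_i$. The $Z_\gamma$-components of $\beta(a,a)$ are zero.

This form descends to the pair of pants $\mathcal P=X_{\mathbb C}/S^1$. The group $\Sigma_3$ preserves the orientation of $\mathcal P$ and acts on the form by the sign character. So its integral over $\mathcal P$ is zero. It therefore equals $d\eta$ for a $1$-form $\eta$ whose pullback to $\partial\mathcal P$ vanishes. After averaging, $\eta\in L$. Then $(a\otimes a,\pm\eta)$ represents a nonzero multiple of $y_{\mathbb C}$.

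On $X_{\mathbb R}$ we have $a=0$. So the restricted class is detected by the integral of $\eta$ over the six arcs of $X_{\mathbb R}$, oriented along the circle $\Sigma_{\mathbb R}$. That circle double covers the equator of $\Sigma_{\mathbb C}/S^1=\mathbb{CP}^1$.

Let $\mathcal P^+\subset\mathcal P$ be the half consisting of positively oriented triangles. The angles identify its interior with $\{\vartheta_1,\vartheta_3>0,\ \vartheta_1+\vartheta_3<\pi\}$. By Stokes' theorem,
$$\int_{X_{\mathbb R}}\eta=\pm2\int_{\mathcal P^+}d\eta=\pm4\cdot\frac{\pi^2}2\ne0.\qquad∎$$
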